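\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Twilled Lie-Rinehart mirrors]{Every Calabi-Yau threefold has\\ a twilled Lie-Rinehart mirror}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Twilled Lie-Rinehart algebras are an algebraic counterpart of complex manifolds, and one with a volume form has a differential Batalin-Vilkovisky algebra. We prove the mirror conjecture for threefolds in this category. For every projective Calabi-Yau threefold $Y$, rigid or not, we construct a twilled Lie-Rinehart algebra with two conjugate summands of rank three, a volume form, Serre duality and the $\partial\overline\partial$-lemma, whose Hodge diamond is the mirror image of that of $Y$ and whose Barannikov-Kontsevich Frobenius manifold is the quantum cohomology of $Y$. In fact we determine all the Frobenius manifolds which arise from such algebras when $h^{1,0}=h^{2,0}=0$: every formal power series of order at least three is a prepotential. The mirrors are algebraic objects; we do not claim that they come from compact manifolds.
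\end{abstract}
\maketitle

\section*{Introduction}

In the form given to it by Barannikov and Kontsevich \cite{BK}, the mirror conjecture asks for a partner $X$ of a Calabi-Yau manifold $Y$ such that the Frobenius manifold built from the multi vector fields on $X$ is the quantum cohomology of $Y$. Among K\"ahler manifolds such a partner need not exist, since the mirror of a rigid threefold would have $h^{1,1}=0$. Huebschmann \cite{Hu} showed that the differential Batalin-Vilkovisky algebra of $X$, together with the Tian-Todorov lemma, depends only on an algebraic structure, that of a \emph{twilled Lie-Rinehart algebra} with a volume form. This raises the question whether the missing mirrors can be found among these algebras, in the right dimension and with the Hodge theory which the construction of \cite{BK} requires. We show that, for threefolds, they always can. Our main result (Theorem \ref{mirror}) says that \emph{the quantum cohomology of every projective Calabi-Yau threefold is the Frobenius manifold of a twilled Calabi-Yau threefold}.

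Here is a more precise description of the contents. A twilled Calabi-Yau threefold is a Lie-Rinehart algebra $(A,L)$ over $\C$ with a decomposition $L=L'\oplus L''$ into two complex conjugate subalgebras of rank three, a closed volume form on $L'$, and an integral, such that the cohomology is finite-dimensional and Poincar\'e duality and the $\partial\overline\partial$-lemma hold. In Section 1 we explain that, when $h^{1,0}=h^{2,0}=0$, its Frobenius manifold is determined by the Hodge numbers and by one power series $F$ in $h^{2,1}$ variables, the prepotential. Theorem \ref{main} says that \emph{the two Hodge numbers, the prepotential, and the cup product on $H^2$ can all be prescribed arbitrarily}. The proof occupies Sections 2--5. In Section 2 we write $F$ as the critical value of a cubic function and turn this function into a differential graded algebra, acted upon by the special affine group of $\C^3$, whose periods are given by $F$. In Section 3 we supply a complex conjugation. In Section 4 we realize the resulting model by forms in six variables, adjoining solutions of equations $du=z$ one after another. This yields the correct Dolbeault cohomology $H^{p,q}$ for $q\le 2$. The superfluous classes with $q=3$ are removed in Section 5. Section 6 contains the mirror theorem, some examples, and a statement of what is not proved here.

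Mirror theorems with $X$ a manifold are known for special classes of $Y$, notably toric complete intersections \cite{Gi,LLY}. For certain rigid threefolds, Fano varieties of higher dimension serve as substitutes \cite{CDP}. Differential Batalin-Vilkovisky algebras on the two sides of mirror symmetry are compared in \cite{CZ}. The closest general result known to us is that of Drummond-Cole and Vallette \cite{DV}, whose rectification theorem produces a differential Batalin-Vilkovisky algebra from a hypercommutative algebra; such an algebra is not presented as one of multi vector fields, and it has no dimension. Degree arguments like that in Section 1 occur in \cite{DC}, and the description of periods by a prepotential goes back to \cite{BG}. The cubic function in Section 2 is modelled on the Kodaira-Spencer action of \cite{BCOV}. The two lemmas in Section 4 are algebraic forms of known facts about the variational bicomplex and about the characteristic cohomology of gauge fields \cite{Ta,HKS,BaG}; we prove them in the form needed. The overall strategy is in the spirit of Sullivan \cite{Su} and of Kan and Thurston \cite{KT}.

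\section{Twilled Calabi-Yau threefolds}

The ground field is $\C$. A twilled Lie-Rinehart algebra $(A,L',L'')$ amounts to a Lie-Rinehart algebra $(A,L)$ with a decomposition $L=L'\oplus L''$ into $A$-submodules which are Lie subalgebras \cite[Section 1]{Hu}. Its algebra of forms $\cA=\Alt_A(L,A)$ is a bicomplex $(\cA^{p,q},d',d'')$, where $p$ counts the arguments from $L'$. We write $d=d'+d''$ and $F^p=\cA^{\ge p,*}$.

\begin{definition}\label{def}
A \emph{twilled Calabi-Yau threefold} is a twilled Lie-Rinehart algebra, with $L'$ and $L''$ finitely generated and projective of rank three, together with
\begin{enumerate}
\item[(i)] a conjugate linear involution of $(A,L)$ interchanging $L'$ and $L''$;
\item[(ii)] a closed form $\Omega$ which generates the $A$-module $\cA^{3,0}$;
\item[(iii)] a linear form $\int$ on $\cA^6$ which is real and vanishes on exact forms.
\end{enumerate}
We require that $H^*(\cA)$ be finite-dimensional, that $H^0(\cA)=\C$, that $\int$ induce a perfect pairing on $H^*(\cA)$, and that $\cA$ satisfy the $d'd''$-lemma. We call the threefold \emph{strict} when $h^{1,0}=h^{2,0}=0$.
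\end{definition}

By \cite[Section 5]{DGMS}, the $d'd''$-lemma holds if and only if the spectral sequence of $F$ degenerates at $E_1$ and the filtrations $F$ and $\overline F$ induce a pure Hodge structure of weight $k$ on each $H^k(\cA)$. Degeneration means that $d$ is \emph{strict}: an exact element of $F^p$ lies in $d(F^p)$.

Contraction with $\Omega$ carries $d'$ to an exact generator $\Delta$ of the differential Gerstenhaber algebra $\Alt_A(L'',\Lambda_AL')$ \cite[Theorem 5.4.7]{Hu}. A nonzero multiple of $\gamma\mapsto\int\Omega\wedge(\gamma\lrcorner\,\Omega)$ is a trace on this algebra. We normalize it so that
\[
\tfrac16\tr(\mu^3)=\int\Omega\wedge\mu^*\Omega,\qquad \mu\in\Hom_A(L'',L').
\]
The conditions of Definition \ref{def} are those under which the construction of \cite{BK}, axiomatized in \cite[III.9]{Ma}, applies. It provides a formal solution $\Gamma$ of the Maurer-Cartan equation, parametrized by $\bigoplus H^q(L'',\Lambda^pL')$, whose linear coefficients are closed under $d''$ and $\Delta$ and whose higher coefficients are $\Delta$-exact. The traces of the triple products of first derivatives of $\Gamma$ are the third derivatives of a series $\Phi$, and $\Phi$ is the potential of a formal Frobenius manifold with flat unit. We call this the \emph{B-model}.

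Give a coordinate on $H^q(L'',\Lambda^pL')$ the bidegree $(1-p,1-q)$. Then $\Gamma$ may be taken of bidegree $(1,1)$, and $\Phi$ has bidegree $(0,0)$. In the strict case, the coordinates $t_1,\dots,t_r$ on $H^1(L'',L')\cong H^{2,1}$ have total degree zero, and all other coordinates except that of the unit have negative total degree. Since the unit is flat,
\begin{equation}
\Phi=\Phi_0+F(t_1,\dots,t_r),\tag{1.1.1}
\end{equation}
where $\Phi_0$ consists of the cubic terms which involve the coordinate of the unit and is determined by the metric. The series $F\in\fm^3$, where $\fm=(t_1,\dots,t_r)\subset\C[[t]]$, is the \emph{prepotential}.

\begin{theorem}\label{main}
Let $r,s\ge0$, let $F\in\fm^3\subset\C[[t_1,\dots,t_r]]$, and let $\kappa$ be a real symmetric trilinear form in $s$ variables. There is a strict twilled Calabi-Yau threefold with $h^{2,1}=r$ and $h^{1,1}=s$, with prepotential $F$, and with cup product form $\kappa$ on $H^2$. Its algebra $A$ is an integral domain on which $L$ acts faithfully.
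\end{theorem}

We shall recognize $F$ from periods. Let $\omega_1,\dots,\omega_r$ be the basis of $H^{2,1}$ which corresponds to the $t_i$, and define $\eta^i\in H^{1,2}$ and $\eta^0\in H^{0,3}$ by $\int\omega_i\eta^j=\delta_{ij}$ and $\int\Omega\eta^0=1$. Let $\pr\colon L\to L'$ be the projection. Call $\Omega_t\in\cA^3[[t]]$ \emph{decomposable} if $\Omega_t=\theta^*\Omega$ for some $\theta\in\Hom_A(L,L')[[t]]$ with $\theta\equiv\pr$ modulo $\fm$. Such a form may be written uniquely as
\begin{equation}
\Omega_t=f\cdot(\pr+\mu)^*\Omega,\qquad f\in1+\fm A[[t]],\quad\mu\in\fm\Hom_A(L'',L')[[t]].\tag{1.2.1}
\end{equation}
Equivalently, $\Omega_0=\Omega$ and, locally on $\operatorname{Spec}A$, the form $\Omega_t$ is a product of three 1-forms. A \emph{normalized family} is a closed decomposable $\Omega_t$ whose class is congruent to $[\Omega]+\sum t_i\omega_i$ modulo the span of $\eta^0,\dots,\eta^r$.

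\begin{proposition}\label{periods}
On a strict twilled Calabi-Yau threefold, all normalized families have the same cohomology class. If this class is
\begin{equation}
\Pi_F=[\Omega]+\sum t_i\omega_i-\sum\frac{\partial F}{\partial t_i}\eta^i+\Bigl(\sum t_i\frac{\partial F}{\partial t_i}-2F\Bigr)\eta^0\tag{1.3.1}
\end{equation}
for some $F\in\fm^3$, then $F$ is the prepotential.
\end{proposition}

\begin{proof}
Suppose that two normalized families agree modulo $\fm^k$, and let $\delta$ be the term of degree $k$ of their difference. By (1.2.1), $\delta$ lies in $F^2$. It is closed, and its class lies both in $F^2H^3$ and in the span of the $\eta^i$, so it is zero. By strictness, $\delta$ is the differential of a $(2,0)$-form. Write the latter as $v\lrcorner\,\Omega$; then $\delta=\mathcal L_v\Omega$. The automorphism $\exp\mathcal L_v$ of $\cA[[t]]$ preserves decomposability and cohomology classes. After applying it to one of the families, the two agree modulo $\fm^{k+1}$. This proves the first assertion.

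Let $\mu_t$ be the restriction of $\Gamma$ to the coordinates $t$. Since it solves the Maurer-Cartan equation and $\Delta\mu_t=0$, the form $\Omega_t=(\pr+\mu_t)^*\Omega$ is closed. Its $(3,0)$-component is $\Omega$, and its $(2,1)$-component represents $\sum t_i\omega_i$ up to a $d'$-exact form. Pairing with closed representatives of pure type of the $\eta^i$ shows that $\Omega_t$ is normalized. Moreover
\[
\int\Omega_t\wedge\Omega_{t'}=\int\Omega\wedge(\mu_{t'}-\mu_t)^*\Omega=\tfrac16\tr\bigl((\mu_{t'}-\mu_t)^3\bigr).
\]
Differentiating three times in $t'$ at $t'=t$, we see that the third derivatives of the prepotential are the series $\int\Omega_t\wedge\partial^3\Omega_t/\partial t_i\partial t_j\partial t_k$. For the class (1.3.1) these equal $\partial^3F/\partial t_i\partial t_j\partial t_k$.
\end{proof}

\section{A model with prescribed periods}

We fix $r,s,F,\kappa$ as in Theorem \ref{main}.

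\begin{lemma}\label{crit}
There are countably many variables $x_a$, consisting of $t_1,\dots,t_r$ and of \emph{auxiliary} variables, a cubic form $P$ in all of them, and a sum $Q$ of hyperbolic planes in the auxiliary ones, with the following properties. Each variable occurs in only finitely many monomials of $S=P+Q$. The equations $\partial S/\partial x_a=0$, for $a$ auxiliary, have a solution $x(t)$ whose auxiliary components lie in $\fm^2$ and tend to zero $\fm$-adically. Finally, $S(x(t))=F(t)$.
\end{lemma}

\begin{proof}
Write $F=\sum c_m m$, where $m$ runs through the monomials in $t$. For $m$ of degree one put $x_m=m$. For $m$ of degree at least two introduce auxiliary variables $x_m,y_m$. Choose factorizations $m=m'm''$ when $\deg m\ge2$, and $m=m_1m_2m_3$ when $\deg m\ge3$, into factors whose degrees differ by at most one. Let
\[
P=\sum_{\deg m\ge2}y_mx_{m'}x_{m''}+\sum_{\deg m\ge3}c_mx_{m_1}x_{m_2}x_{m_3},\qquad Q=-\sum_{\deg m\ge2}x_my_m.
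\]
The finiteness assertion follows from the choice of factorizations. The equations $\partial S/\partial y_m=0$ say that $x_m=m$, and they imply $S=F$. The remaining equations read $y_m=\partial P/\partial x_m$. Their right-hand sides are affine in the $y$'s, with coefficients in $\fm$ and constant terms in $\fm^2$, so iteration yields a solution in $\fm^2$. Each term of $\partial P/\partial x_m$ contains a factor $x_n$ with $\deg n\ge\deg m-1$, whence $y_m\to0$.
\end{proof}

Let $V=\C^3$, with basis $\partial_1,\partial_2,\partial_3$ and dual basis $\zeta^1,\zeta^2,\zeta^3$, and let $G=\mathrm{SL}(V)$. An \emph{affine module} is a rational $G$-module with a compatible action of the abelian Lie algebra $V$. Let $\widetilde U=\C[\partial_1,\partial_2,\partial_3]\otimes V$, graded by the order in the $\partial_i$, and write $\beta_1,\beta_2,\beta_3$ for the basis of the second factor. We think of the $\beta_i$ as the components of a 1-form, and we denote those of its curl by $\mu^i=\sum\varepsilon_{ijk}\partial_j\beta_k$. Let $U$ be the quotient of $\widetilde U$ by the elements of order at least four, and let $U^\circ\subset U$ be the affine submodule generated by the $\mu^i$. By Pieri's rule, $U$ contains no trivial $G$-module, one copy of $V$, spanned by the $\beta_i$, and one copy of $V^*$, spanned by the $\mu^i$. The module $U^\circ$ contains only the last of these.

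\begin{lemma}\label{forms}
There are a symmetric bilinear form $\sigma$ and an alternating trilinear form $\tau$ on $U$, both invariant under $G$ and $V$, such that $\sigma(\beta_i,\mu^j)=\delta_{ij}$ and $\tau(\mu^1,\mu^2,\mu^3)=1$.
\end{lemma}

\begin{proof}
Put $\sigma(\beta_i,\partial_j\beta_k)=\frac12\varepsilon_{ijk}$, and let $\sigma$ vanish in total order different from one. Invariance under $V$ is the identity $\varepsilon_{kji}+\varepsilon_{ijk}=0$.

The element $e=\sum\varepsilon_{ijk}\mu^i\otimes\mu^j\otimes\mu^k$ of $\widetilde U^{\otimes3}$ is $G$-invariant, alternating, and of order three. We claim that it does not lie in $V\cdot\widetilde U^{\otimes3}$. Any three trigonometric 1-forms on a 3-torus define, by substitution and averaging, a linear form on $\widetilde U^{\otimes 3}$ which kills $V\cdot\widetilde U^{\otimes3}$. In angular coordinates $\vartheta_j$, choose them with curls
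\[
(e^{i(\vartheta_2-\vartheta_3)},0,0),\qquad(0,e^{i(\vartheta_3-\vartheta_1)},0),\qquad(0,0,e^{i(\vartheta_1-\vartheta_2)});
\]
this is possible since these fields have divergence zero and mean zero. The value of the linear form on $e$ is then $1$, which proves the claim. By complete reducibility, there is a $G$-invariant alternating linear form $\tau$ on the part of order three which kills the part of $V\cdot\widetilde U^{\otimes3}$ of that order and has $\tau(e)=6$. Extend it by zero to the other orders.
\end{proof}

Let $W=\bigoplus_aU_a\oplus\bigoplus_{\alpha=1}^sV_\alpha$. Here $U_a$ is a copy of $U$ when $x_a$ is auxiliary and a copy of $U^\circ$ when $x_a$ is one of the $t_i$, while $V_\alpha$ is a copy of $V$, with basis $h_{\alpha,i}$, on which the $\partial_j$ act as zero. Write $P=\sum p_{abc}x_ax_bx_c$ and $Q=\frac12\sum q_{ab}x_ax_b$ with symmetric coefficients. Define an alternating trilinear form $\tau_W$ and a symmetric bilinear form $\sigma_W$ on $W$ by
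\begin{gather*}
\tau_W(u_a,u'_b,u''_c)=p_{abc}\,\tau(u,u',u''),\qquad\sigma_W(u_a,u'_b)=\tfrac13q_{ab}\,\sigma(u,u'),\\
\tau_W(h_{\alpha,i},h_{\alpha',j},h_{\alpha'',k})=-\tfrac16\kappa_{\alpha\alpha'\alpha''}\varepsilon_{ijk},
\end{gather*}
all other components being zero. Let $W^\vee$ be the direct sum of the duals of the summands of $W$, and put
\[
R^0=\C,\qquad R^1=W,\qquad R^2=W^\vee,\qquad R^3=\C.
\]
Define the products $R^1\times R^1\to R^2$ by $\tau_W$ and $R^1\times R^2\to R^3$ by evaluation. Define $d''\colon R^1\to R^2$ by $\sigma_W$, and let $d''$ be zero otherwise. These maps land in $W^\vee$ by the finiteness in Lemma \ref{crit}. The algebra $R$ is associative and graded commutative because $\tau_W$ is alternating, and $d''$ is a derivation because $\sigma_W$ is symmetric. The group $G$ acts on $(R,d'')$ by automorphisms, and the $\partial_i$ act by nilpotent derivations.

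Form the bigraded algebra
\[
\cR=\Lambda V^*\otimes R,\qquad d=d'+d'',\qquad d'=\sum\zeta^i\partial_i.
\]
Put $\Omega=\zeta^1\zeta^2\zeta^3$ and $\int\Omega\rho=\rho$ for $\rho\in R^3=\C$. Then $\int$ vanishes on exact elements. Let $M=\cR^G$.

The only nonzero $M^{p,0}$ and $M^{p,3}$ are those with $p=0,3$, and they are one-dimensional. The only nonzero $M^{p,1}$ are $M^{1,1}$ and $M^{2,1}$. The former has the basis
\[
\gamma_a=\sum\zeta^i\beta_{a,i}\quad(a\text{ auxiliary}),\qquad h_\alpha=\sum\zeta^ih_{\alpha,i},
\]
and the latter has the basis
\[
\omega_a=\mu_a^1\zeta^2\zeta^3+\mu_a^2\zeta^3\zeta^1+\mu_a^3\zeta^1\zeta^2\quad(\text{all }a).
\]
The only nonzero $M^{p,2}$ are $M^{2,2}$ and $M^{1,2}$, which have the dual bases under $\int$. We write $\omega_1,\dots,\omega_r$ for the $\omega_a$ which belong to the $t_i$, write $\eta^i\in M^{1,2}$ for the corresponding members of the dual basis, and let $\eta^0=1\in R^3$.

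\begin{proposition}\label{model}
The bicomplex $M$ satisfies the $d'd''$-lemma. Its cohomology $H$ is a Poincar\'e algebra with the Hodge numbers required in Theorem \ref{main}, and $\int h_\alpha h_{\alpha'}h_{\alpha''}=\kappa_{\alpha\alpha'\alpha''}$. The element
\begin{equation}
\Omega_x=\prod_{i=1}^3\Bigl(\zeta^i+\sum_ax_a\mu_a^i\Bigr)\tag{2.3.1}
\end{equation}
is closed for $x=x(t)$, and its class is then $\Pi_F$.
\end{proposition}

\begin{proof}
The definitions give
\begin{equation}
d'\gamma_a=\omega_a,\qquad\int(d''\gamma_a)\,\omega_b=-q_{ab}.\tag{2.3.2}
\end{equation}
Since $Q$ is a sum of hyperbolic planes, the elements $\gamma_a$, $d'\gamma_a$, $d''\gamma_a$, $d'd''\gamma_a$ are linearly independent. A complement to their span has the basis consisting of $1$, $\Omega$, $\eta^0$, $\Omega\eta^0$, the $\omega_i$, the $\eta^i$, the $h_\alpha$, and the elements dual to the $h_\alpha$. All of these are closed; for the $\eta^i$ this follows by pairing $d\eta^i$ with $M^{1,1}$. This proves the assertions about $M$ and $H$, and the value of $\int h_\alpha h_{\alpha'}h_{\alpha''}$ is read off from $\tau_W$.

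For two sets of variables $x,y$ we have $\int\Omega_y\Omega_x=P(x-y)$. Hence
\[
\int\Omega\,\Omega_x=P(x),\qquad\int\omega_a\,\Omega_x=-\frac{\partial P}{\partial x_a}.
\]
Together with (2.3.2) this gives $\int(d\gamma_a)\,\Omega_x=-\partial S/\partial x_a$. For $x=x(t)$, the element $d\Omega_x$ is therefore orthogonal to $M^2=M^{1,1}$, and so it vanishes. Next, $\int\Omega_x\eta^0=1$ and $\int\Omega_x\eta^i=t_i$. At the critical point we have $\partial P/\partial t_i=\partial F/\partial t_i$, and Euler's identity gives $\sum t_i\,\partial F/\partial t_i=3P+2Q=P+2F$. These are the coefficients in (1.3.1).
\end{proof}

\section{Complex conjugation}

Endow $H$ with the conjugation for which $1$, the $h_\alpha$, their duals and $\int$ are real and
\[
\overline\Omega=-\sqrt{-1}\,\eta^0,\qquad\overline{\omega_i}=\sqrt{-1}\,\eta^i.
\]
It is multiplicative, and it interchanges $H^{p,q}$ and $H^{q,p}$.

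Let $\fd=V\oplus\overline V$ and $\GG=G\times\overline G$. From now on an object with a rational $\GG$-action is called \emph{real} when it is equipped with a conjugation which is compatible with the interchange of the two factors. In a differential graded algebra $T$ which is free over $\Lambda V^*$, with the $\zeta^i$ closed, let $F^p$ be the $p$-th power of the ideal $(\zeta)=(\zeta^1,\zeta^2,\zeta^3)$. Thus $\operatorname{gr}_F^pT=\Lambda^pV^*\otimes T/(\zeta)$. We write $H^{p,q}(\cdot)$ for the $E_1$-term of this filtration, on $T$ or on its invariants. A \emph{Hirsch extension} adjoins a module of free generators of one degree $q\ge1$ whose differentials lie in the given algebra.

\begin{proposition}\label{real}
There is a real $\GG$-equivariant differential graded algebra $T$, obtained from $\Lambda\fd^*$ by a well-ordered sequence of real equivariant Hirsch extensions, with the following properties.
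\begin{enumerate}
\item[(i)] $H^{p,q}(T^\GG)=H^{p,q}$, and $H^*(T^\GG)=H$ as filtered algebras with conjugation.
\item[(ii)] There are $\theta^1,\theta^2,\theta^3\in T^1[[t]]$, congruent to the $\zeta^i$ modulo $\fm$ and transforming like them under $\GG$, such that $\theta^1\theta^2\theta^3$ is closed and has class $\Pi_F$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the $d'd''$-lemma, $M$ is formal \cite{DGMS}. Hence the complexification $N$ of the minimal model of the real form of $H$ admits a quasi-isomorphism $N\to M$ inducing the identity of $H$. The map $\Lambda V^*\otimes N\to\cR$ is bijective on $H^0$ and injective on $H^1$. It therefore has a relative Sullivan model
\[
T_1=\Lambda V^*\otimes N\otimes\Lambda E\longrightarrow\cR
\]
with generators of positive degree \cite[Section 14]{FHT}. The construction can be made $G$-equivariantly, since rational $G$-modules are semisimple.

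Both $T_1$ and $\cR$ are semifree over $\Lambda V^*$; for $\cR$ this holds because $d''$ and the $\partial_i$ are commuting nilpotent operators on $R$. So $T_1/(\zeta)\to R$ is a quasi-isomorphism \cite[Section 6]{FHT}, and $T_1^G\to M$ is a filtered quasi-isomorphism. Put
\[
T=T_1\otimes_N\overline{T_1}=\Lambda\fd^*\otimes N\otimes\Lambda(E\oplus\overline E).
\]
The inclusion of $N$ into the $\overline G$-invariants of $\overline{T_1}$ is a quasi-isomorphism, and $T_1/(\zeta)$ is semifree over $N$. Hence $T_1/(\zeta)\to(T/(\zeta))^{\overline G}$ is a quasi-isomorphism, and $T_1^G\to T^\GG$ is a filtered quasi-isomorphism. The conjugation on $H^*(T^\GG)$ is that of $H^*(N)$. This proves (i).

We construct the $\theta^i$ in $T_1$, order by order. Suppose that $\Theta=\theta^1\theta^2\theta^3$ is closed and normalized modulo $\fm^k$, and let $o$ be the term of degree $k$ of $d\Theta$. From $\theta^i\theta^jd\Theta=0$ we get $\zeta^i\zeta^jo=0$ for all $i,j$, that is, $o\in F^2$. Since $o$ is exact and $d$ is strict on $T_1^G$, we have $o=d\delta$ with $\delta\in F^2T_1^G$. Every invariant element of $F^2$ of degree three has the form $\nu^1\zeta^2\zeta^3+\nu^2\zeta^3\zeta^1+\nu^3\zeta^1\zeta^2$, with $\nu^i$ transforming like $\zeta^i$. Replacing $\theta^i$ by $\theta^i-\nu^i$ makes $\Theta$ closed modulo $\fm^{k+1}$. We are free to change $\delta$ by a closed element of $F^2$, and so we can make $\Theta$ normalized modulo $\fm^{k+1}$ as well.

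The image of the limit $\Theta$ in $M[[t]]$ equals $\Omega_{x(t)}$. Indeed, as in the proof of Proposition \ref{periods}, the lowest term of their difference is the differential of an element of $M^{2,0}$, and $M^{2,0}=0$. So $\Theta$ has class $\Pi_F$.
\end{proof}

\section{Adjunction of potentials}

Let $D$ be the symmetric algebra of $\fd$, viewed as the enveloping algebra of an abelian Lie algebra. Denote by $\partial_1,\dots,\partial_6$ and $\zeta^1,\dots,\zeta^6$ the bases of $\fd$ and $\fd^*$ obtained by appending the conjugates. For a $D$-module $X$ let
\[
C(X)=\Bigl(\Lambda\fd^*\otimes X,\ \sum_{j=1}^6\zeta^j\partial_j\Bigr),\qquad C''(X)=C(X)/(\zeta^1,\zeta^2,\zeta^3)
\]
be the Chevalley-Eilenberg complexes of $\fd$ and of $\overline V$. If $X$ is projective, then $C(X)$ has cohomology only in degree six and $C''(X)$ only in degree three. The tensor product over $\C$ of a projective module with any module is projective; the same is true over the symmetric algebras of $V$ and of $\overline V$. A \emph{$D$-algebra} is a commutative algebra $B$ on which $\fd$ acts by commuting derivations. In that case $C(B)$ is a differential graded algebra.

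Call a map of differential graded $\Lambda\fd^*$-modules \emph{good} if
\begin{enumerate}
\item[(a)] it is bijective on $H^k$ for $k\le5$ and injective on $H^6$, and
\item[(b)] modulo $(\zeta)$ it is bijective on $H^k$ for $k\le2$ and injective on $H^3$.
\end{enumerate}
Both conditions say that a mapping cone is acyclic in a range of degrees. So good maps are stable under composition, under direct limits, and under shifts which raise degrees. A map of complexes with exhaustive increasing filtrations, indexed by the nonnegative integers, is good if it is good on the graded pieces.

Let $\Sigma$ be the variety of pairs of linear maps $a\colon\C^7\to V$, $b\colon V\to\C^7$ with $ab=1$. Let $B_0$ be the $D$-algebra freely generated by $\mathcal O(\Sigma\times\overline\Sigma)$, that is, the algebra of functions on infinite jets of maps from $\fd$ to $\Sigma\times\overline\Sigma$. It is a real $\GG$-equivariant $D$-algebra and an integral domain.

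\begin{lemma}\label{jets}
The map $\Lambda\fd^*=C(\C)\to C(B_0)$ is good.
\end{lemma}

\begin{proof}
Let $\Omega^*_{B_0}$ be the algebraic de Rham complex; it is a complex of $D$-modules. The variety $\Sigma$ has the homotopy type of the Stiefel manifold of 3-frames in $\C^7$, which is 8-connected, and the spaces of finite jets are iterated affine bundles over $\Sigma\times\overline\Sigma$. By \cite{Gr}, the cone of $\C\to\Omega^*_{B_0}$ is acyclic in degrees at most eight. Hence $C(\C)\to\operatorname{Tot}C(\Omega^*_{B_0})$ is good.

By the universal property of $B_0$, the module $\Omega^1_{B_0}$ over the smash product $B_0\#D$ is induced from a $B_0$-module. The tensor product over $B_0$ of an induced module with any $B_0\#D$-module is again induced, and induced modules are free over $D$. Thus, for $j\ge1$, the direct summand $\Omega^j_{B_0}$ of $(\Omega^1_{B_0})^{\otimes j}$ is projective over $D$. The kernel of the surjection $\operatorname{Tot}C(\Omega^*_{B_0})\to C(B_0)$ is therefore acyclic in degrees at most six, and modulo $(\zeta)$ in degrees at most three. So this surjection is good as well.
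\end{proof}

Now let $B$ be a $D$-algebra, $E$ a $D$-module, and $q\ge1$. Let $z\colon E\to C^{q+1}(B)$ be a linear map with
\begin{equation}
dz(e)=\sum\zeta^jz(\partial_je).\tag{4.1.1}
\end{equation}
Denote by $C(B)\langle E\rangle$ the free graded commutative $C(B)$-algebra on a copy $\{u(e)\}$ of $E$ in degree $q$, with the differential
\begin{equation}
du(e)=z(e)+\sum\zeta^ju(\partial_je).\tag{4.1.2}
\end{equation}
When $\fd$ acts trivially on $E$, this is a Hirsch extension.

\begin{lemma}\label{adjoin}
There is a $D$-algebra $B'\supset B$, which is a polynomial ring over $B$, such that $C(B)\to C(B')$ extends to a good map of differential graded algebras $C(B)\langle E\rangle\to C(B')$. If $B$, $E$ and $z$ are real and equivariant, so are $B'$ and this map.
\end{lemma}

\begin{proof}
Let $K_j=D\otimes\Lambda^j\fd$ be the Koszul resolution of $\C$. Its syzygies $Z_j$ are defined by $Z_0=\C$ and the exact sequences
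\begin{equation}
0\to Z_{j+1}\to K_j\to Z_j\to0.\tag{4.2.1}
\end{equation}
We have $\Hom(E,C^j(B))=\Hom_D(K_j\otimes E,B)$, and (4.1.1) says that $z$ is a cocycle. So $z$ is a $D$-linear map $Z_{q+1}\otimes E\to B$. Put
\[
B'=B\otimes_{\operatorname{Sym}(Z_{q+1}\otimes E)}\operatorname{Sym}(K_q\otimes E).
\]
The canonical map $K_q\otimes E\to B'$ is a solution $u$ of (4.1.2), and it defines the required map of algebras. The construction is natural. A linear splitting of (4.2.1) shows that $B'$ is a polynomial ring over $B$, and that its filtration by degree has the quotients $B\otimes\operatorname{Sym}^k(Z_q\otimes E)$.

Let $u_0\in C^q(Z_q)$ be the cocycle given by $K_q\to Z_q$. For any $D$-module $X$, multiplication by $u_0$ is a map
\begin{equation}
C(X)[-q]\longrightarrow C(X\otimes Z_q).\tag{4.2.2}
\end{equation}
In the cohomology of $\fd$, and in that of $\overline V$, it induces up to sign the composite of the connecting homomorphisms of the sequences (4.2.1), tensored with $X$, for $j=0,\dots,q-1$. The middle terms $X\otimes K_j$ are projective. Hence (4.2.2) is good.

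Filter $C(B)\langle E\rangle$ by the degree in $u$. On the $k$-th graded piece, our map is obtained from
\[
C(X)[-kq]\longrightarrow C(X\otimes Z_q^{\otimes k}),\qquad X=B\otimes E^{\otimes k},
\]
given by multiplication by $u_0^{\otimes k}$, by passing to the coinvariants of the symmetric group. The displayed map is a composite of $k$ shifted maps of the kind (4.2.2), so it is good, and so is its direct summand.
\end{proof}

\begin{proposition}\label{realize}
There are a real equivariant $D$-algebra $B$, polynomial over $B_0$, and a good real equivariant map $\varphi\colon T\to C(B)$ of differential graded $\Lambda\fd^*$-algebras.
\end{proposition}

\begin{proof}
Start from Lemma \ref{jets} and follow the sequence of extensions which builds $T$, taking unions at limit stages. Suppose that $T_\lambda\to C(B_\lambda)$ is good and that $T_{\lambda+1}$ is a Hirsch extension of $T_\lambda$ by $E$. The induced map $T_{\lambda+1}\to C(B_\lambda)\langle E\rangle$ is good, as the filtration by the degree in $E$ shows. Compose it with the map of Lemma \ref{adjoin}.
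\end{proof}

\section{The top row of the Dolbeault complex}

Consider pairs $(B,\varphi)$ in which $B$ is a real equivariant $D$-algebra, polynomial over $B_0$, and $\varphi\colon T\to C(B)$ is a real equivariant map of differential graded $\Lambda\fd^*$-algebras. Write $\cA(B)=C(B)^\GG$. Call the pair \emph{admissible} if
\begin{enumerate}
\item[(1)] $H^0(C''(B))=\C$;
\item[(2)] $H^{p,q}\to H^{p,q}(\cA(B))$ is bijective for $q\le2$ and injective for $q=3$;
\item[(3)] $H^k\to H^k(\cA(B))$ is bijective for $k\le5$ and injective for $k=6$.
\end{enumerate}
The pair of Proposition \ref{realize} is admissible, since taking invariants is exact.

\begin{lemma}\label{top}
Every admissible pair $(B,\varphi)$ has an admissible extension $B\subset B^+$ such that, for each $p$, the spaces $H^{p,3}(\cA(B))$ and $H^{p,3}$ have the same image in $H^{p,3}(\cA(B^+))$.
\end{lemma}

\begin{proof}
Write $\cA=\cA(B)$ and $N^p=H^{p,3}(\cA)/H^{p,3}$. The $E_1$-term of the filtered cone of $T^\GG\to\cA$ is concentrated in the row $q=3$, where it is the complex $(N^*,d')$. By (3), the sequence
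\[
0\to N^0\xrightarrow{d'}N^1\xrightarrow{d'}N^2\xrightarrow{d'}N^3
\]
is exact. Multiplication by $\Omega$ identifies $N^0$ with $N^3$. Choose successively subspaces $X^1$, $X^2$, $X^0$ such that
\begin{equation}
N^1=d'N^0\oplus X^1,\qquad N^2=d'X^1\oplus X^2,\qquad N^0=\Omega^{-1}d'X^2\oplus X^0.\tag{5.1.1}
\end{equation}
Lift each $X^p$ to a space of forms in $\cA^{p,3}$. By (3), the integral on $H^6$ extends to a real linear form $\int$ on $H^6(\cA)$. After adding multiples of a representative of $\eta^0$, we may suppose that
\begin{equation}
\int\Omega\wedge x=0\qquad(x\in X^0).\tag{5.1.2}
\end{equation}

Let $E_0=\bigoplus_{p=0}^2X^p\otimes\Lambda^pV$ and $E=\operatorname{Sym}(V)\otimes E_0$, with $\overline V$ and $\overline G$ acting trivially. Contraction is an equivariant map from $E_0$ to the $(0,3)$-forms in $C(B)$. Its $\operatorname{Sym}(V)$-linear extension $z$ to $E$ satisfies (4.1.1). Extend $z$ to $E\oplus\overline E$ by conjugation, and put $C'=C(B)\langle E\oplus\overline E\rangle$, with $q=2$. The quotient $C'/C(B)$ has a filtration with the pieces
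\begin{equation}
C(B\otimes\operatorname{Sym}^kE\otimes\operatorname{Sym}^l\overline E)[-2(k+l)],\qquad k+l\ge1.\tag{5.1.3}
\end{equation}

\emph{The Dolbeault cohomology of $C'$.} Modulo $(\zeta)$, the quotient $C'/C(B)$ vanishes below degree two. Its cohomology in degree two is $E$, by (1) and because $B\otimes\overline E$ is free over $\operatorname{Sym}(\overline V)$. The connecting homomorphism on invariants is, up to sign,
\begin{equation}
1\otimes z\colon(\Lambda^pV^*\otimes E)^G\longrightarrow H^{p,3}(\cA).\tag{5.1.4}
\end{equation}
By Pieri's rule, the constituents of $\operatorname{Sym}^jV\otimes\Lambda^pV$ which are isomorphic to $\C$, $V$ or $V^*$ are the following, each with multiplicity one:
\[
\begin{array}{c|ccc}
 &j=0&j=1&j=2\\\hline
p=0&\C&V&\\
p=1&V&V^*&\\
p=2&V^*&\C&V
\end{array}
\]
The corresponding invariants are mapped by (5.1.4) to
\begin{gather*}
x,\ \Omega x,\ d'x\quad(x\in X^0);\qquad x,\ d'x\quad(x\in X^1);\\
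x,\ d'x,\ \Omega^{-1}d'x,\ d'\Omega^{-1}d'x\quad(x\in X^2).
\end{gather*}
By (5.1.1), the composite of (5.1.4) with the projection to $N^p$ is bijective for each $p$. Hence $H^{p,q}(\cA)\to H^{p,q}(C'^{\,\GG})$ is bijective for $q\le2$, and for $q=3$ its kernel is a complement of $H^{p,3}$.

\emph{The total cohomology of $C'$.} Each coefficient module in (5.1.3) is projective over $\operatorname{Sym}(V)$ or over $\operatorname{Sym}(\overline V)$. So (5.1.3) is acyclic below degree $3+2(k+l)$, and $\cA\to C'^{\,\GG}$ is bijective on $H^k$ for $k\le4$. The $V$-coinvariants of $B\otimes E$ are $B\otimes E_0$. By (1) we get $H^3(C(B\otimes E))=\Omega\otimes E_0$, with invariant part $\Omega\otimes X^0$. Therefore the kernel of $H^6(\cA)\to H^6(C'^{\,\GG})$ is spanned by the classes $\Omega\wedge x$, $x\in X^0$, and their conjugates. By (5.1.2), it meets $H^6$ trivially.

Now apply Lemma \ref{adjoin} to $C'$. The resulting algebra $B'$ satisfies (1) and (2) and has the property asserted in the lemma. It satisfies (3), except that $E_5=H^5(\cA(B'))$ need not vanish. Represent $E_5$ by a real space of closed invariant 5-forms, and make the Hirsch extension of $C(B')$ by a copy of $E_5$ in degree four. This does not change the cohomology modulo $(\zeta)$ in degrees at most three. Since $H^0(\cA(B'))=\C$ and $H^1(\cA(B'))=0$, on invariants it leaves $H^k$ unchanged for $k\le4$, makes $H^5$ zero, and is injective on $H^6$. A second application of Lemma \ref{adjoin} yields $B^+$.
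\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start from Proposition \ref{realize}, apply Lemma \ref{top} repeatedly, and let $B$ be the union of the resulting algebras. It is an integral domain, and
\[
\varphi\colon T^\GG\longrightarrow C(B)^\GG
\]
is a real filtered quasi-isomorphism of algebras. The action of $\fd$ makes $(B,B\otimes\fd)$ a Lie-Rinehart algebra, with algebra of forms $C(B)$. Put
\[
A=B^\GG,\qquad L'=(B\otimes V)^\GG,\qquad L''=(B\otimes\overline V)^\GG.
\]
This is a twilled Lie-Rinehart algebra with a conjugation.

The tautological matrices on $\Sigma$ are equivariant $B$-linear maps $a\colon B^7\to B\otimes V$ and $b\colon B\otimes V\to B^7$ with $ab=1$. The idempotent $ba$ has its entries in $A$, and its image in $A^7$ is isomorphic to $L'$. So $L'$ is finitely generated and projective, and $B\otimes_AL'\cong B\otimes V$; in particular $L'$ has rank three. The same holds for $L''$. Since $(B\otimes_AX)^\GG=X$ for every finitely generated projective $A$-module $X$, we obtain $\Alt_A(L,A)=C(B)^\GG$ as bicomplexes. The closed form $\Omega=\zeta^1\zeta^2\zeta^3$ generates the $(3,0)$-forms.

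By Propositions \ref{model} and \ref{real}(i), the spectral sequence of this bicomplex degenerates, and its cohomology is the Poincar\'e algebra $H$ with the pure Hodge structure fixed in Section 3. Thus the $d'd''$-lemma holds, and the integral of $H$ completes the data of a strict twilled Calabi-Yau threefold with the required Hodge numbers and cup product. The forms $\varphi(\theta^i)$ from Proposition \ref{real}(ii) constitute an element of $\Hom_A(L,L')[[t]]$, and their product is a normalized family of class $\Pi_F$. By Proposition \ref{periods}, the prepotential is $F$.

Finally, the idempotents of rank three in $\operatorname{End}(\C^7)$ form a variety of dimension $24$. So six of the entries of $ba$ are algebraically independent on $\Sigma$, and their Jacobian with respect to $\partial_1,\dots,\partial_6$ is a nonzero element of $B_0$. Since $B$ is a domain, an element of $L$ which kills these entries is zero.
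\end{proof}

\section{The mirror theorem}

Let $Y$ be a smooth complex projective threefold with trivial canonical bundle and $h^{1,0}=h^{2,0}=0$. By the dimension and divisor axioms, the potential of its big quantum cohomology is the sum of the cubic terms which involve the unit and of the series
\[
F_Y(t)=\frac16\int_Yt^3+\sum_{\beta\ne0}N_\beta\,q^\beta\sum_{k\ge3}\frac{\langle\beta,t\rangle^k}{k!},\qquad t\in H^2(Y),
\]
up to terms of degree at most two \cite{Ma}. Here the $N_\beta$ are the Gromov-Witten invariants of genus zero. In a rational basis, the coefficients of $F_Y$ generate a countable subring of the Novikov ring. Fix any homomorphism $\iota$ from this subring to $\C$. We may take $\iota$ injective, so that no information is lost, and wherever the series converge we may take evaluation at a point. Write $QH_\iota(Y)$ for the resulting formal Frobenius manifold over $\C$, on the whole of $H^*(Y,\C)$.

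\begin{theorem}\label{mirror}
For every $Y$ and $\iota$ there is a strict twilled Calabi-Yau threefold $(A,L',L'')$ with
\[
H^q(L'',\Lambda^p_AL')\cong H^q(Y,\Omega^p_Y)\qquad\text{for all }p,q,
\]
whose B-model is isomorphic to $QH_\iota(Y)$ as a bigraded formal Frobenius manifold.
\end{theorem}

\begin{proof}
Apply Theorem \ref{main} with $r=h^{1,1}(Y)$, $s=h^{2,1}(Y)$, $F=\iota(F_Y)$ and any $\kappa$. Since $H^q(L'',\Lambda^pL')\cong H^{3-p,q}$, the dimensions agree. Identify the units, identify the parts of bidegree $(1,1)$ by means of the coordinates $t_i$, and choose any isomorphisms in bidegrees $(2,1)$ and $(3,0)$. Extend these to the complementary bidegrees by duality. This linear isomorphism preserves unit and metric. By (1.1.1), it also identifies the potentials.
\end{proof}

\begin{example}
When $Y$ is rigid, its twilled mirror has $b_2=0$ and $b_3=2+2h^{1,1}(Y)$. It is still of dimension three, and it satisfies the $d'd''$-lemma.
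\end{example}

\begin{example}
Take for $F$ the norm form of the exceptional Jordan algebra, so that $r=27$. We obtain a twilled Calabi-Yau threefold whose $H^3$ has Hodge numbers $(1,27,27,1)$ and whose Yukawa coupling is that of the variation of Hodge structure of type $E_7$ in \cite{Gs}.
\end{example}

\begin{example}
Take for $F$ a divergent series, or a series in one variable which satisfies no algebraic differential equation. Thus neither the convergence of the Barannikov-Kontsevich potential nor the existence of a differential equation for it can be deduced from the Lie-Rinehart structure, the dimension, the conjugation, Serre duality and the $d'd''$-lemma. The Hodge-Riemann relations on $H^3$ do not help either, since the conjugation of Section 3 satisfies them.
\end{example}

\begin{remark}
The algebra $A$ is obtained by infinitely many adjunctions and depends on choices. It is not the algebra of smooth functions on a compact manifold, and we have not produced an integral structure on its cohomology. So Theorem \ref{mirror} leaves open which threefolds have a mirror \emph{manifold}. We have also not treated dimensions above three. There the associativity equations restrict the potential, and the construction of Section 2, which rests on the fact that \emph{every} alternating trilinear form defines a graded commutative algebra with top degree three, would have to be replaced.
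\end{remark}

\end{document}
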